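\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\dchi}{\,d\chi}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Col}{Col}

\title[No Oblomkov--Shende formula for surfaces]
{There is no Oblomkov--Shende formula for surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Maulik, conjectured by Oblomkov and Shende, the link of a
plane curve singularity determines the Euler characteristics of its punctual
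Hilbert schemes. Gyenge, N\'emethi and Szendr\H{o}i raised the question of an
analogue for surfaces. We prove that the corresponding statement for isolated
hypersurface singularities is false in every dimension at least two. It fails
for the topological type of every weighted homogeneous isolated singularity in
$\C^3$ of multiplicity at least $13$, and in Whitney equisingular families
whose links are integral homology spheres. For cones over smooth plane curves
of degree at least six, we find the first Euler characteristic which is not
topological, and show that it counts tritangent lines.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background}
Let $f\in\C[x_1,\dots,x_r]$ vanish at the origin. We denote by $\Hilb^n_0(f)$
the Hilbert scheme of length $n$ subschemes of the hypersurface $(f=0)$ which
are supported at the origin, and set
\begin{align*}
h_n(f):=\chi(\Hilb^n_0(f)),\qquad Z_f(q):=\sum_{n\ge0}h_n(f)q^n.
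\end{align*}
Suppose that $f$ has an isolated singularity. When $r=2$, the series $Z_f$ is,
up to normalization, a specialization of the HOMFLY polynomial of the link of
$f$. This was conjectured by Oblomkov--Shende~\cite{OS} and proved by
Maulik~\cite{Mau}. In particular $Z_f$ depends only on the embedded
topological type of the curve, although its definition uses the analytic type.

When $r=3$ and $f$ is a simple singularity, with root lattice $Q$ of rank
$\rho$ and Coxeter number $h$, one has
\begin{align}\label{ADE}
Z_f(q)=\prod_{k\ge1}(1-q^k)^{-\rho-1}\sum_{\alpha\in Q}
\exp\left(\frac{2\pi\sqrt{-1}\,\mathrm{ht}(\alpha)}{h+1}\right)
q^{(\alpha,\alpha)/2}.
\end{align}
In type $A$ this is due to Dijkgraaf--Su{\l}kowski~\cite{DS} and
Toda~\cite{Tod}. Gyenge--N\'emethi--Szendr\H{o}i~\cite{GNS1}, \cite{GNS2}
conjectured the general formula and proved it in type $D$, and
Nakajima~\cite{Nak} proved it in all types.

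In~\cite[Section~3]{GNS1}, the formula (\ref{ADE}) is presented as a
counterpart of the Oblomkov--Shende--Maulik formula. It is asked there whether
it can be interpreted through the topology of the embedded link, and whether
there are formulas for other hypersurface singularities of dimension two. A
theorem for surfaces of the same kind as Maulik's would require a positive
answer to the following question.

\begin{ques}\label{ques}
Let $f\in\C[x,y,z]$ have an isolated singularity at the origin. Is $Z_f$
determined by the embedded link of $f$ in $S^5$?
\end{ques}

Simple singularities have no moduli, so (\ref{ADE}) does not test this
question, and to our knowledge it has remained open. In this paper we answer
it in the negative. We also show that the failure is the rule among weighted
homogeneous types, and that it persists under strong forms of equisingularity.

\subsection{Main result}
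We say that two isolated singularities are \emph{equisingular} if they are
joined by a chain of families of the form $f+tg$ with constant Milnor number,
where $t$ runs over a connected open subset of $\C$. By
Parusi\'nski~\cite{Par}, such families are locally topologically trivial in
every dimension. Hence equisingular germs have the same embedded topological
type. Our main theorem is as follows.

\begin{thm}\label{thm:main}
(i) Let $f_0\in\C[x,y,z]$ have an isolated singularity and be weighted
homogeneous of degree $1$, with positive rational weights satisfying
\begin{align}\label{quarter}
w_1+w_2+w_3<\frac14.
\end{align}
Then there is a polynomial $f_1$, equisingular to $f_0$, such that
$Z_{f_1}\neq Z_{f_0}$. The condition (\ref{quarter}) holds whenever $f_0$ has
multiplicity at least $13$.

(ii) For pairwise coprime integers $8\le a<b<c$, the series $Z_f$ is not
constant in some Whitney equisingular family containing $x^a+y^b+z^c$. The
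links in this family are integral homology spheres.

(iii) For each $m\ge3$, there are equisingular $f_0,f_1\in\C[x,y,z]$ of
multiplicity $m$ such that $Z_{f_0}\ne Z_{f_1}$.
\end{thm}

For cones we can say exactly where topological invariance breaks down. Let
$C\subset\PP^2$ be a reduced curve containing no line. If a line $L$ meets $C$
with multiplicities $m_1,m_2,\dots$, we define integers $\tau_k(L)$ by
\begin{align}\label{tau}
\sum_{k\ge0}\tau_k(L)u^k=\prod_i\
\sum_{0\le k\le m_i/2}\binom{m_i-k}{k}u^k .
\end{align}
Thus $\tau_3(L)>0$ if and only if $L$ is \emph{tritangent}, meaning that
$C\cap L\ge 2D$ for an effective divisor $D$ of degree three on $L$. Let
$\tau(C)$ be the integral of $\tau_3$ over the dual plane with respect to the
Euler characteristic. For smooth $C$ this is the finite sum
$\sum_L\tau_3(L)$. For a smooth sextic it is the number of tritangent lines.

\begin{thm}\label{thm:cone}
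Let $d\ge6$. There are integers $c_{d,n}$ such that, for every smooth curve
$C=(F=0)\subset\PP^2$ of degree $d$,
\begin{align*}
h_n(F)=\begin{cases}
c_{d,n}& \text{if } n<3d-3,\\
c_{d,n}-\tau(C)& \text{if } n=3d-3.
\end{cases}
\end{align*}
As $C$ varies, $h_{3d-3}(F)$ takes at least $d-4$ distinct values.
\end{thm}

The links of these cones are isotopic as contact submanifolds of $S^5$, so
$Z_f$ is not determined by the contact topology of the link either. The same
method shows that the topological invariance in Maulik's theorem extends
neither to higher dimensions nor to space curves.

\begin{cor}\label{cor:other}
(i) Suppose that $r\ge4$ and $d\ge4$, or that $r\ge6$ and $d=3$. Then $Z_F$ is
not constant among the equations $F$ of smooth hypersurfaces of degree $d$ in
$\PP^{r-1}$.

(ii) There are two irreducible complete intersection curve germs in $\C^3$
with the same value semigroup, whose punctual Hilbert schemes of some length
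have different Euler characteristics.
\end{cor}

For positive results on curves which are not planar, see~\cite{BRV},
\cite{DPSV}. We do not decide Question~\ref{ques} within the class of double
points, or for cones over plane curves of degree $3$, $4$ or $5$. Our results
also do not exclude a topological interpretation of (\ref{ADE}) which is
special to simple singularities.

\subsection{Outline of the proof}
We regard $\Hilb^n_0(f)$ as a subscheme of the Hilbert scheme of the smooth
ambient space, and let the equation $f$ vary. The condition that $f$ belongs
to a given ideal is linear in $f$. This linearity is basic in the study of
relative Hilbert schemes of plane curves~\cite{She}, \cite{KST}, where it is
combined with the smoothness of $\Hilb^n(\C^2)$. For $r\ge3$ the ambient
Hilbert scheme is singular. We avoid its singularities by taking an average of
$h_n$ in which the contributions of all ideals but one cancel.

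Let $f$ be weighted homogeneous of degree $d$. Suppose that $f\in I^2$, where
$I$ is a homogeneous Gorenstein ideal of colength $n$, whose socle functional
$\xi_0$ has degree greater than $d$. In Section~\ref{sec:vary} we prove the
formula
\begin{align}\label{key}
\int_{\xi_0(g)=1}h_n(f+g)\dchi=h_n(f)-1,
\end{align}
in which $g$ runs over perturbations of weighted order greater than $d$. If
$f$ has an isolated singularity, then every $f+g$ is equisingular to $f$. The
domain of integration is an affine space, so (\ref{key}) shows that $h_n$ is
not an equisingularity invariant. We also prove a variant for socle degree
$d$, using Ernstr\"om's theorem on Radon transforms~\cite{Ern}.

In Section~\ref{sec:proof} we construct such a pair $(f,I)$ for each weight
system satisfying (\ref{quarter}), which gives Theorem~\ref{thm:main}. We then
deduce Theorem~\ref{thm:cone} from the classification of Gorenstein ideals of
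small colength. In Section~\ref{sec:app} we work out the explicit pair
\begin{align*}
x^6+yz^5+y^{17},\qquad x^6+yz^5+y^{17}+x^2z^4,
\end{align*}
which are equisingular and have different values of $h_{15}$.

\section{Varying the equation of a hypersurface}\label{sec:vary}
\subsection{Euler integrals}
For a constructible function $\nu$ on a complex variety $X$, we write
$\int_X\nu\dchi=\sum_k k\,\chi(\nu^{-1}(k))$. We use two standard facts. The
first is the Fubini theorem for this integral (cf.~\cite{Mac}). The second is
\emph{localization}: if $\C^*$ acts on $X$ and preserves $\nu$, then the
integral over $X$ equals the integral over the fixed locus.

Let $P=\C[x_1,\dots,x_r]$ and $\mm=(x_1,\dots,x_r)$. We fix positive integer
weights $w_i=\deg x_i$ and write $P=\bigoplus_jP_j$. The word homogeneous
refers to this grading, and $t\in\C^*$ acts on $P_j$ by $t^j$. Let $H^n$ be the
punctual Hilbert scheme of $\C^r$. Its points are the ideals $J\subset P$ of
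colength $n$ which contain $\mm^n$. For a constructible function $\nu$ on
$H^n$, we set
\begin{align*}
h_n^\nu(f):=\int_{\{J\in H^n\,:\,f\in J\}}\nu\dchi .
\end{align*}
This is a constructible function of $f$ modulo $\mm^n$, and $h_n^1=h_n$.

\subsection{Functionals and Gorenstein ideals}
We recall Macaulay's apolarity; see~\cite{IK}. By a \emph{functional} we mean a
linear map $\xi\colon P\to\C$ which vanishes on $P_j$ for $j\gg0$. An element
of the dual space $P_j^*$ is regarded as a functional which vanishes in the
other degrees. We set
\begin{align*}
I_\xi:=\{a\in P:\xi(aP)=0\},\qquad \ell(\xi):=\dim P/I_\xi .
\end{align*}
Then $I_\xi$ is the largest ideal contained in $\ker\xi$, and $\ell(\xi)$ is
the rank of the bilinear form $(a,b)\mapsto\xi(ab)$.

The ideals $I_\xi$ with $0\ne\xi\in P_e^*$ are exactly the homogeneous ideals
$I$ such that $P/I$ is Artinian and Gorenstein with socle in degree $e$. In
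particular, a homogeneous complete intersection $(u_1,\dots,u_r)$ has this
form, with
\begin{align}\label{socle}
e=\sum_i\deg u_i-\sum_i w_i .
\end{align}
The next lemma is a version for arcs of the classical computation of tangent
spaces to catalecticant rank loci~\cite[Chapter~3]{IK}.

\begin{lem}\label{lem:tangent}
Let $\xi_t=\xi_0+t^k\zeta+O(t^{k+1})$, with $k\ge1$, be a holomorphic arc in a
finite dimensional space of functionals. If $\ell(\xi_t)\le\ell(\xi_0)$ for all
$t$, then $\zeta$ vanishes on $I_{\xi_0}^2$.
\end{lem}
\begin{proof}
Let $n=\ell(\xi_0)$, let $u_1,\dots,u_n\in P$ give a basis of $P/I_{\xi_0}$,
and take $a,b\in I_{\xi_0}$. By the assumption on the rank, we have
\begin{align*}
\det\begin{pmatrix}\xi_t(u_iu_j)&\xi_t(u_ib)\\
\xi_t(au_j)&\xi_t(ab)\end{pmatrix}=0.
\end{align*}
The entries of the last row and of the last column are divisible by $t^k$.
Hence the coefficient of $t^k$ in this determinant is
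$\zeta(ab)\det(\xi_0(u_iu_j))$. The second factor is nonzero, so
$\zeta(ab)=0$.
\end{proof}

\subsection{Proof of the formula (\ref{key})}
We prove a weighted version. The singularity of $f$ need not be isolated here.

\begin{prop}\label{prop:key}
Let $0\neq\xi_0\in P_e^*$, and set $I=I_{\xi_0}$ and $n=\ell(\xi_0)$. Let
$f\in I^2$ be homogeneous of degree $d<e$. Choose $N\ge e$ with
$P_{>N}\subset\mm^n$, and set
\begin{align*}
V=\bigoplus_{d<j\le N}P_j,\qquad A_c=\{g\in V:\xi_0(g)=c\}.
\end{align*}
Then for every $\C^*$-invariant constructible function $\nu$ on $H^n$, we have
\begin{align*}
\int_{g\in A_1}h_n^\nu(f+g)\dchi=h_n^\nu(f)-\nu(I).
\end{align*}
In particular, if $\nu(I)\ne0$, then $h^\nu_n(f+g)\neq h^\nu_n(f)$ for some
$g\in P_{>d}$.
\end{prop}
\begin{proof}
The action $g\mapsto t^{-d}(t\cdot g)$ of $\C^*$ on $A_0$ preserves the
function $h^\nu_n(f+g)$, and its only fixed point is $0$. By localization, the
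integral of $h_n^\nu(f+g)$ over $A_0$ is $h_n^\nu(f)$. For $J\in H^n$ we set
\begin{align*}
L_J=\{g\in V:f+g\in J\},\qquad
\delta(J)=\chi(L_J\cap A_0)-\chi(L_J\cap A_1).
\end{align*}
The Fubini theorem gives
\begin{align}\label{fubini}
h_n^\nu(f)-\int_{g\in A_1}h_n^\nu(f+g)\dchi=\int_{H^n}\nu\,\delta\dchi .
\end{align}
We claim that $\delta$ is the characteristic function of the constructible set
\begin{align*}
Y=\{J\in H^n:\xi_0(J\cap V)=0\}.
\end{align*}

The set $L_J$ is either empty or a translate of $J\cap V$. If $J\notin Y$, it
follows that $L_J\cap A_0$ and $L_J\cap A_1$ are both empty or both affine
spaces. Hence $\delta(J)=0$.

Suppose that $J\in Y$. Since $P_{>N}\subset J$, we have
$J\cap P_{>d}=(J\cap V)\oplus P_{>N}$, and $\xi_0$ vanishes on this space.
Hence there is a linear form on $J+P_{>d}$ which is zero on $J$ and equals
$\xi_0$ on $P_{>d}$. Let $\xi$ be any extension of it to $P$. We can write
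\begin{align*}
\xi=\xi_0+\zeta_d+\zeta_{d-1}+\dots+\zeta_0,\qquad \zeta_j\in P_j^*.
\end{align*}
As $J\subset I_\xi$, we have $\ell(\xi)\le n$. For $t\neq0$, the functional
\begin{align*}
\xi_t=\xi_0+\sum_{j\le d}t^{e-j}\zeta_j
\end{align*}
is given by $a\mapsto t^e\xi(t^{-1}\cdot a)$, so
$\ell(\xi_t)=\ell(\xi)\le n$. Lemma~\ref{lem:tangent} with $k=e-d$ shows that
$\zeta_d$ vanishes on $I^2$. Therefore
\begin{align*}
\xi(f)=\zeta_d(f)=0 .
\end{align*}
This holds for every extension $\xi$, so $f\in J+P_{>d}=J+V$. Thus $L_J$ is a
nonempty affine space. For $g\in L_J$ we have $\xi_0(g)=\xi(g)=-\xi(f)=0$. So
$L_J\subset A_0$ and $\delta(J)=1$, which proves the claim.

The set $Y$ is preserved by $\C^*$. A fixed point of $Y$ is a homogeneous ideal
$J$ of colength $n$ with $\xi_0(J_e)=0$. This condition means that
$J\subset I$, and hence that $J=I$. By localization, the right hand side of
(\ref{fubini}) equals $\nu(I)$. The last assertion follows from $\chi(A_1)=1$.
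\end{proof}

\subsection{Homogeneous deformations}
We now vary the equation inside $P_d$. For $\xi\in P_d^*$ we set
\begin{align*}
\psi_n(\xi):=\chi(\{J\in H^n: J\text{ is homogeneous and }J\subset I_\xi\}).
\end{align*}
It follows from the definition that
\begin{align}\label{psi}
\psi_n(\xi)=0\ \text{ if }\ell(\xi)>n,\qquad
\psi_n(\xi)=1\ \text{ if }\ell(\xi)=n.
\end{align}

\begin{lem}\label{lem:radon}
For $F\in P_d$, we have
\begin{align*}
h_n(F)=\chi(H^n)-\int_{\{\xi\in P_d^*\,:\,\xi(F)=1\}}\psi_n\dchi .
\end{align*}
\end{lem}
\begin{proof}
Let $J$ be homogeneous. The condition $J\subset I_\xi$ is equivalent to
$\xi(J_d)=0$. The set of such $\xi$ with $\xi(F)=1$ is empty if $F\in J$, and
is an affine space otherwise. So the integral is the Euler characteristic of
the set of homogeneous $J\in H^n$ with $F\notin J$. By localization, this is
$\chi(H^n)-h_n(F)$.
\end{proof}

Let $\PP$ be the projective space of lines in $P_d^*$. The \emph{Radon
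transform} of a constructible function $\psi$ on $\PP$ is the function
$\mathcal R\psi$ on the dual projective space, whose value at a hyperplane is
the Euler integral of $\psi$ over that hyperplane.

For an irreducible closed subvariety $X\subset\PP$, the local Euler obstruction
$\Eu_X$ is a constructible function which is supported on $X$ and equals $1$ at
its smooth points. These functions form a basis of the group of constructible
functions~\cite{Mac}. Ernstr\"om's theorem~\cite{Ern} states that, for
$X\ne\PP$,
\begin{align}\label{ern}
\mathcal R(\Eu_X)=\pm\Eu_{X^\vee}+\text{constant},
\end{align}
where $X^\vee$ is the dual variety of $X$.

\begin{prop}\label{prop:homog}
Let $0\ne\xi_0\in P_d^*$ and $n=\ell(\xi_0)$. If $0\neq f\in I_{\xi_0}^2\cap P_d$,
then $h_n$ is not constant on any Zariski open neighborhood of $f$ in $P_d$.
\end{prop}
\begin{proof}
Let $W\subset\PP$ be the closed subset where $\ell\le n$, and let $X$ be an
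irreducible component of $W$ containing $[\xi_0]$. The subset $X^\circ\subset X$
where $\ell=n$ is open and dense. By (\ref{psi}), we can write
\begin{align*}
\psi_n=\sum_i m_i\Eu_{X_i},\qquad m_i\ne0,
\end{align*}
with distinct irreducible $X_i\subset W$, one of which is $X$.

We show that $X\neq\PP$ and $[f]\in X^\vee$. The ranks of the pairings
$P_j\times P_{d-j}\to\C$ defined by $\xi$ are lower semicontinuous, and their
sum is constant on $X^\circ$. So the graded pieces of $I_\xi$ form vector
bundles on $X^\circ$. Write $f=\sum a_kb_k$ with homogeneous
$a_k,b_k\in I_{\xi_0}$ and $\deg a_kb_k=d$. Extending $a_k,b_k$ to local
sections of these bundles, we obtain nonzero elements $f_\xi\in I_\xi^2\cap P_d$
for $[\xi]\in X^\circ$ near $[\xi_0]$, which tend to $f$ as $[\xi]\to[\xi_0]$.
If $[\xi]$ is a smooth point of $X$, then Lemma~\ref{lem:tangent} with $k=1$
shows that the hyperplane defined by $f_\xi$ contains the embedded tangent
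space of $X$ at $[\xi]$. Thus $X\ne\PP$ and $[f_\xi]\in X^\vee$. Taking a limit
gives $[f]\in X^\vee$.

In particular $W\neq\PP$. By Lemma~\ref{lem:radon}, the function
$h_n-\mathcal R\psi_n$ is constant on the dual projective space. Hence
(\ref{ern}) gives
\begin{align*}
h_n=\text{constant}+\sum_i\pm m_i\Eu_{X_i^\vee}.
\end{align*}
The $X_i^\vee$ are proper subvarieties, and they are distinct by biduality. Let
$U$ be an open neighborhood of $[f]$. Among the $X_i^\vee$ which meet $U$,
choose one which is maximal under inclusion. The value of $h_n$ at its general
point differs by $\pm m_i$ from the value at a general point of $U$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}
\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:main}
In this subsection we rescale the weights so that $d=1$. If $f\in P_1$ has an
isolated singularity and $g\in P_{>1}$, then $f+g$ has an isolated singularity
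with Milnor number $\prod_i(1/w_i-1)$; see~\cite[Section~12]{AGV}. The isolated
singularities form a Zariski open subset of $P_1$. Hence all such $f+g$ are
equisingular to one another. To apply Proposition~\ref{prop:key}, we need the
following lemma.

\begin{lem}\label{lem:exist}
Let $r=3$. Suppose that $P_1$ contains a polynomial $f_0$ with an isolated
singularity, and that $\sigma:=w_1+w_2+w_3<1/4$. Then there are $f\in P_1$ with
an isolated singularity and a homogeneous complete intersection $I$ of socle
degree $e>1$, such that $f\in I^2$.
\end{lem}
\begin{proof}
The $x_i$-axis is not contained in the critical locus of $f_0$. So for each
$i$, the polynomial $f_0$ contains a monomial
\begin{align}\label{Mi}
M_i=x_i^{a_i}\quad\text{or}\quad M_i=x_i^{a_i}x_{j(i)}\ \text{ with } j(i)\ne i.
\end{align}
Since $\sigma<1/4$, we have $a_i\ge4$.

We first note that a general linear combination $f$ of a set of monomials in
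$P_1$ has an isolated singularity, provided that the set contains
$M_1,M_2,M_3$ and has no common factor. Indeed, the base locus then lies in the
union of the coordinate axes, and $(f=0)$ is smooth off the base locus by
Bertini's theorem. Because of the term $M_i$, some partial derivative of $f$
restricts to a nonzero monomial on the $x_i$-axis.

\emph{Case 1: $M_1,M_2,M_3$ are such that the indices $j(i)$ which occur are
distinct.} Then the $M_i$ have no common factor. Let $f$ be a general linear
combination of them, and set
\begin{align*}
I=\bigl(x_1^{\lfloor a_1/2\rfloor},x_2^{\lfloor a_2/2\rfloor},
x_3^{\lfloor a_3/2\rfloor}\bigr).
\end{align*}
Clearly $f\in I^2$. The assumption gives $\sum_ia_iw_i\ge3-\sigma$. By
(\ref{socle}), we obtain
\begin{align*}
e\ge\sum_i\frac{(a_i-1)w_i}{2}-\sigma\ge\frac32-2\sigma>1 .
\end{align*}

\emph{Case 2: two of the indices $j(i)$ coincide.} We may assume that
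$j(2)=j(3)=1$. A polynomial in three variables with an isolated singularity is
not divisible by $x_1$, so $f_0$ contains a monomial
$M_4=x_2^{b_2}x_3^{b_3}$. Let $f=\sum_{i=1}^4c_iM_i$ with general coefficients,
and set
\begin{align*}
u=c_2x_2^{a_2}+c_3x_3^{a_3},\qquad
v=x_2^{\lfloor b_2/2\rfloor}x_3^{\lfloor b_3/2\rfloor},\qquad I=(x_1,u,v).
\end{align*}
The four monomials have no common factor, and
$f=c_1M_1+x_1u+c_4M_4$ lies in $I^2$. The polynomials $u$, $v$ are coprime, with
$\deg u=1-w_1$ and $\deg v\ge(1-\sigma)/2$. Hence $I$ is a complete
intersection, and
\begin{align*}
e=1+\deg v-\sigma\ge\frac32-\frac32\sigma>1 .
\end{align*}
This proves the lemma in both cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Take $f$ and $I$ as in Lemma~\ref{lem:exist}. By
Proposition~\ref{prop:key} with $\nu=1$, there is $g\in P_{>1}$ with
$Z_{f+g}\neq Z_f$. Both $f$ and $f+g$ are equisingular to $f_0$, and at least
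one of the two series differs from $Z_{f_0}$.

If $f_0$ has multiplicity at least $13$, then each monomial (\ref{Mi}) has
ordinary degree at least $13$. Thus either $a_i\ge13$ and $a_iw_i=1$, or
$a_i\ge12$ and $a_iw_i<1$. In both cases $w_i<1/12$, which gives
(\ref{quarter}).

(ii) The polynomial $f=x^a+y^b+z^c$ lies in the square of
\begin{align}\label{Iabc}
I=\bigl(x^{\lfloor a/2\rfloor},y^{\lfloor b/2\rfloor},
z^{\lfloor c/2\rfloor}\bigr).
\end{align}
For $k\ge8$ we have $(\lfloor k/2\rfloor-1)/k\ge1/3$, with equality only for
$k=9$. So $I$ has socle degree greater than $1$, and
Proposition~\ref{prop:key} gives $g\in P_{>1}$ with $Z_{f+g}\ne Z_f$.

Every $f+tg$ has multiplicity $a$. Its restriction to a plane
$z=\alpha x+\beta y$ is the sum of $x^a+y^b$ and terms of higher weighted
degree, so it has Milnor number $(a-1)(b-1)$. The family is therefore
$\mu^*$-constant, and hence Whitney equisingular by Teissier~\cite{Tei}. Its
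link is the Brieskorn homology sphere $\Sigma(a,b,c)$.

(iii) For $a,b\ge m$, the polynomial $f=x^m+xy^a+z^b$ has an isolated
singularity, and it lies in the square of $(x,y^a,z^{\lfloor b/2\rfloor})$. As
$a,b\to\infty$, the socle degree of this ideal tends to $3/2-1/m>1$. So
Proposition~\ref{prop:key} applies for large $a,b$. All three weights are at
most $1/m$, so $f+g$ has multiplicity $m$ for every $g\in P_{>1}$.
\end{proof}

\begin{rmk}
The proof works for $h_n^\nu$ in place of $h_n$, whenever the weights $\nu$ on
the schemes $H^n$ are invariant under the diagonal torus and are nonzero at
complete intersections. An example is the restriction of the Behrend
function~\cite{Beh} of $\Hilb^n(\C^3)$, since complete intersections are smooth
points of this scheme. So this weighting does not restore topological
invariance.
\end{rmk}

\subsection{Functionals of small length}
Until the end of Subsection~\ref{subsec:cone}, we take $P=\C[x,y,z]$ with the
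standard grading, and assume that $d\ge6$. A finite subscheme of $\PP^2$ is
called \emph{collinear} if it is contained in a line. The following lemma is
classical (cf.~\cite{IK}), and we include the argument.

\begin{lem}\label{lem:small}
Let $0\neq\xi\in P_d^*$ satisfy $\ell(\xi)\le3d-3$. Then $I_\xi=(l,u,v)$, where
$l,u,v$ have degrees $1$, $s$, $d+2-s$ for some $s=s(\xi)\in\{1,2,3\}$. We have
$\ell(\xi)=3d-3$ if and only if $s=3$.
\end{lem}
\begin{proof}
The Hilbert function $H$ of $P/I_\xi$ satisfies $H(i)=H(d-i)$. By Macaulay's
growth bound, if $H(i)\le2$ for some $i\ge2$, then $H(j)\le2$ for all $j\ge i$.
So if $H(1)=H(d-1)=3$, then $H(i)\ge3$ for $1\le i\le d-1$. This would give
$\ell(\xi)\ge3d-1$.

Hence $I_\xi$ contains a nonzero linear form $l$. An Artinian Gorenstein
quotient of a polynomial ring in two variables is a complete intersection. So
$I_\xi=(l,u,v)$, where $\deg u=s\le\deg v=d+2-s$ by (\ref{socle}), and
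$\ell(\xi)=s(d+2-s)$. For $s=1,2,3$ this equals $d+1$, $2d$, $3d-3$
respectively. For $s\ge4$ it is at least $4d-8>3d-3$.
\end{proof}

For a plane curve $C$, let $\Col(C)\subset\Hilb^3(C)$ be the locus of collinear
subschemes.

\begin{prop}\label{prop:col}
Let $C=(F=0)$ be a reduced plane curve of degree $d$. The numbers
\begin{align*}
h_n(F)\quad(n<3d-3)\qquad\text{and}\qquad h_{3d-3}(F)-\chi(\Col(C))
\end{align*}
depend on $C$ only through $d$, $\chi(C)$ and $\#\Sing(C)$.
\end{prop}
\begin{proof}
For $\xi$ as in Lemma~\ref{lem:small}, we have $\deg v>3$. So $(l,u)$ is
generated by the elements of $I_\xi$ of degree at most $3$. It defines a
collinear subscheme $\Gamma_\xi$ of length $s(\xi)$, which depends only on
$\xi$.

Conversely, let $\Gamma$ be collinear of length $1\le k\le3$, with homogeneous
ideal $I_\Gamma=(l,u')$, and let $0\ne\xi\in P_d^*$ satisfy
$I_\Gamma\subset I_\xi$. Write $I_\xi=(l,u,v)$ with $\deg u\le\deg v$. Then
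$\deg v>3$, so $u$ divides $u'$ modulo $l$. Therefore $\ell(\xi)\le3d-3$ and
$\Gamma_\xi\subset\Gamma$.

We divide these subschemes $\Gamma$ into four types: one point, two distinct
points, a nonreduced scheme of length two, and a collinear scheme of length
three. We label them by $T=1,2,2',3$. For $0\ne\xi\in P_d^*$, set
\begin{align*}
\sigma_T(\xi)=\chi(\{\Gamma\text{ of type }T: I_\Gamma\subset I_\xi\}).
\end{align*}
By the previous paragraph, $\sigma_T(\xi)=1$ if $\Gamma_\xi$ has type $T$. At
any other point of the support of $\sigma_T$, the length of $\Gamma_\xi$ is
smaller than the length of type $T$.

The functionals with $s\le2$ form three orbits of $\mathrm{GL}_3(\C)$, one for
each of the types $1,2,2'$. Indeed, they send $G\in P_d$ to
\begin{align*}
G(p),\qquad G(p)+G(p'),\qquad \tfrac{d}{dt}G(p+tp')|_{t=0}
\end{align*}
respectively, for some linearly independent $p,p'\in\C^3$.

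Let $n\le 3d-3$. Set $\epsilon=1$ if $n=3d-3$, and $\epsilon=0$ otherwise. The
function $\psi_n-\epsilon\sigma_3$ on $P_d^*\setminus\{0\}$ is
$\mathrm{GL}_3(\C)$-invariant. By (\ref{psi}) and Lemma~\ref{lem:small}, it is
supported on the above three orbits. Hence
\begin{align*}
\psi_n=\epsilon\sigma_3+\alpha_1\sigma_1+\alpha_2\sigma_2+\alpha_{2'}\sigma_{2'}
\end{align*}
for integers $\alpha_T$ which depend only on $d$ and $n$. The argument of
Lemma~\ref{lem:radon} gives
\begin{align*}
\int_{\xi(F)=1}\sigma_T\dchi=\chi(\{\Gamma\subset\PP^2\text{ of type }T\})
-\chi(\{\Gamma\subset C\text{ of type }T\}).
\end{align*}
Substituting into Lemma~\ref{lem:radon}, we obtain
\begin{align*}
h_n(F)={}&\alpha_0+\alpha_1\chi(C)+\alpha_2\binom{\chi(C)}{2}\\
&+\alpha_{2'}\bigl(\chi(C)+\#\Sing(C)\bigr)+\epsilon\,\chi(\Col(C)),
\end{align*}
where $\alpha_0$ also depends only on $d$ and $n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cone}}\label{subsec:cone}
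It remains to relate collinear triples to tritangent lines.

\begin{lem}\label{lem:tau}
Let $C$ be a reduced plane curve of degree $d$ containing no line. Then
$\chi(\Col(C))+\tau(C)$ depends only on $d$, $\chi(C)$ and $\#\Sing(C)$.
\end{lem}
\begin{proof}
Let $b_k(L)$ be the number of length $k$ subschemes of $C\cap L$. We apply the
identity
\begin{align*}
1+t+\dots+t^m=\sum_{0\le k\le m/2}(-1)^k\binom{m-k}{k}t^k(1+t)^{m-2k}
\end{align*}
to each intersection multiplicity $m_i$. (Both sides agree for $m=0,1$ and
satisfy $p_m=(1+t)p_{m-1}-tp_{m-2}$.) By (\ref{tau}), we obtain
\begin{align*}
\sum_kb_k(L)t^k=\prod_i(1+t+\dots+t^{m_i})
=\sum_k(-1)^k\tau_k(L)t^k(1+t)^{d-2k}.
\end{align*}
This relation is triangular. It shows that $b_3+\tau_3$ is a linear combination
of $1$, $b_1$, $b_2$, with coefficients depending only on $d$.

A point lies on a pencil of lines, and a collinear subscheme of length at least
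two lies on a unique line. So the Euler integrals of $1,b_1,b_2,b_3$ over the
dual plane are
\begin{align*}
3,\qquad 2\chi(C),\qquad \binom{\chi(C)}{2}+\chi(C)+\#\Sing(C),\qquad
\chi(\Col(C)).
\end{align*}
The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
The formula follows from Proposition~\ref{prop:col} and Lemma~\ref{lem:tau}.
For the last assertion, fix $5\le k\le d$ and set
\begin{align*}
F=x^ku(x,y)+zG(x,y,z).
\end{align*}
Here $u$ is a squarefree form of degree $d-k$ which is prime to $x$, and
$G\in P_{d-1}$ is general. The curve $C=(F=0)$ is smooth off the line $z=0$ by
Bertini's theorem. It is smooth at its points on this line, since $G$ does not
vanish there. The line $z=0$ has $\tau_3=\binom{k-3}{3}$.

Let $L$ be any other line. As $G$ varies, $F|_L$ runs over an affine hyperplane
in the $(d+1)$-dimensional space of forms on $L$, namely the forms with a
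prescribed value at the point $L\cap(z=0)$. The forms divisible by the square
of a cubic make up an irreducible variety of dimension $d-2$, which is not
contained in this hyperplane. So $L$ is tritangent only for $G$ in a subset of
codimension at least three. Since the lines form a two dimensional family, no
such $L$ is tritangent for general $G$.

Therefore $\tau(C)=\binom{k-3}{3}$. These $d-4$ numbers are distinct.
\end{proof}

\begin{rmk}
Let $S\subset\PP^3$ be the projective cone over a smooth curve $C=(F=0)$.
Stratifying by supports as in~\cite[Subsection~3.1]{Tod}, and applying
G\"ottsche's formula~\cite{Got} to the smooth locus of $S$, we obtain
\begin{align*}
\sum_{n\ge0}\chi(\Hilb^n(S))q^n=Z_F(q)\prod_{k\ge1}(1-q^k)^{-\chi(C)}.
\end{align*}
So Theorem~\ref{thm:cone} also holds for $\chi(\Hilb^n(S))$, with different
constants.
\end{rmk}

\subsection{Proof of Corollary~\ref{cor:other}}
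\begin{proof}
(i) We use the standard grading. Let $k=2$ if $d\ge4$, and $k=3$ if $d=3$. For
$1\le i\le k$, factor $x_{2i-1}^d+x_{2i}^d=l_iu_i$ with $l_i$ linear. The Fermat
form $f=\sum_jx_j^d$ lies in the square of the complete intersection
\begin{align*}
I=(l_1,u_1,\dots,l_k,u_k,x_{2k+1},\dots,x_r).
\end{align*}
Its socle degree is $k(d-2)\ge d$, so there is a nonzero $\xi_0\in P_d^*$ which
vanishes on $I_d$. Then $f\in I^2\subset I_{\xi_0}^2$, and we apply
Proposition~\ref{prop:homog} to the open set of smooth hypersurfaces.

(ii) Let $a,b,c$ be as in Theorem~\ref{thm:main} (ii), and give $x,y,z$ the
weights $bc,ac,ab$. For $g\in P_{>abc}$, consider the curve germ
\begin{align*}
C_g=(x^a-y^b+g=y^b-z^c=0)\subset(\C^3,0).
\end{align*}
The initial forms of the two equations form a regular sequence. So the graded
ring of $\mathcal O_{C_g}$ for the weighted filtration is
\begin{align*}
P/(x^a-y^b,\,y^b-z^c)\cong\C[t^{bc},t^{ac},t^{ab}].
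\end{align*}
This is a domain, so the filtration is given by a valuation. Hence $C_g$ is
reduced and irreducible, with value semigroup $\langle bc,ac,ab\rangle$.

We apply Proposition~\ref{prop:key} to $f=x^a-y^b$ and the ideal (\ref{Iabc}).
We take $\nu$ to be the characteristic function of $\{J:y^b-z^c\in J\}$. Then
$\nu(I)=1$, and $h_n^\nu(f+g)$ is the Euler characteristic of the punctual
Hilbert scheme of $C_g$. So this number is not independent of $g$.
\end{proof}

\section{Appendix: An explicit pair of singularities}\label{sec:app}
The formula (\ref{key}) does not say which perturbation changes $h_n$. Here we
give an example in which this can be seen, and use it to compare (\ref{key})
with the formula for cones.

\begin{exam}
(i) Consider the family
\begin{align*}
f_t=x^6+yz^5+y^{17}+tx^2z^4 .
\end{align*}
For the weights $(85,30,96)$, the polynomial $f_0$ is homogeneous of degree
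$510$ with an isolated singularity, and $x^2z^4$ has degree $554$. So the Milnor
number is constant. The tangent cones are reduced, so a general plane section
has Milnor number $25$. Thus the family is Whitney equisingular.

The monodromy of $yz^5+y^{17}$ has order dividing $85$. By the Thom--Sebastiani
theorem, each eigenvalue of the monodromy of $f_0$ is the product of an $85$th
root of unity and a nontrivial sixth root of unity. No such product equals $1$,
so the link is a rational homology sphere.

Since $y^{17}\in\mm^{15}$, we have $h_{15}(f_t)=h_{15}(F_t)$, where
\begin{align*}
F_t=x^6+tx^2z^4+yz^5 .
\end{align*}
The sextic $C_t=(F_t=0)$ has the single singular point $p=(0:1:0)$, and
$C_t\setminus\{p\}\cong\C$. Among the lines through $p$, the line $z=0$ meets
$C_t$ in $6p$, and the others meet it with multiplicities $(5,1)$. On a line
$y=\alpha x+\beta z$, the form $F_t$ restricts to
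\begin{align*}
x^6+tx^2z^4+\alpha xz^5+\beta z^6,
\end{align*}
which is a square only for $t=\alpha=\beta=0$. So $\tau(C_0)=2$, and
$\tau(C_t)=1$ for $t\ne0$. Proposition~\ref{prop:col} and Lemma~\ref{lem:tau}
give
\begin{align*}
h_{15}(f_t)=h_{15}(f_0)+1\qquad(t\neq0).
\end{align*}

(ii) The polynomial $f_0$ lies in the square of $I=(x^3,y,z^5)$. This ideal has
colength $15$, and its socle functional $\xi_0$ is the coefficient of $x^2z^4$.
Let us evaluate the left hand side of (\ref{key}) directly. We may replace $f_0$
by $F_0$. By localization for the standard grading, we may then restrict to
sextic perturbations, which are
\begin{align*}
g=a_1x^5z+a_2x^4z^2+a_3x^3z^3+x^2z^4+a_5xz^5+a_6z^6 .
\end{align*}
As in (i), we have $h_{15}(F_0+g)=h_{15}(F_0)+1$, unless $x^6+g$ is congruent
modulo $z^5$ to a square
\begin{align*}
(x^3+c_1x^2z+c_2xz^2+c_3z^3)^2.
\end{align*}
In that case $h_{15}(F_0+g)=h_{15}(F_0)$. The exceptional locus in $\C^5$ is
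isomorphic to the product of $\C^2$ with the affine quadric $c_2^2+2c_1c_3=1$,
so it has Euler characteristic $2$. The integral is therefore
\begin{align*}
(h_{15}(F_0)+1)-2=h_{15}(f_0)-1,
\end{align*}
in agreement with (\ref{key}).
\end{exam}

\end{document}
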